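\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vk}{\boldsymbol{k}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vxi}{\boldsymbol{\xi}}
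\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Multilinear Rubio de Francia inequalities]
{Multilinear Rubio de Francia inequalities for arbitrary cubes and rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the exponents for which the multilinear Rubio de Francia inequality holds for all families of disjoint cubes or rectangles. In particular, the bilinear square function estimate for arbitrary squares, which was left open by Benea and Bernicot, is false. We also find the critical summability of the coefficients for multipliers made of bumps on disjoint cubes of arbitrary sizes.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Throughout, $n\ge1$ and $N\ge2$ are integers, and cubes and rectangles have sides parallel to the axes. A bounded measurable function $\sigma$ of $\vxi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$ gives rise to the multilinear Fourier multiplier operator
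\[
T_\sigma(\vf)(x)=\frac1{(2\pi)^{Nn}}\int_{(\R^n)^N}
e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(\vxi)\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\vxi ,
\]
where $\vf=(f_1,\dots,f_N)\in\calS(\R^n)^N$. The exponents $p,p_1,\dots,p_N$ are always assumed to satisfy
\[
1<p_1,\dots,p_N\le\infty,\qquad \frac1p=\frac1{p_1}+\dots+\frac1{p_N}>0 .
\]
For an operator $T$ acting on $\calS(\R^n)^N$, we let $\|T\|$ stand for the best constant in the inequality $\|T(\vf)\|_{L^p}\le C\prod_j\|f_j\|_{L^{p_j}}$.

This article is concerned with the orthogonality of the operators obtained by restricting the frequency $\vxi$ to disjoint sets. The model is the following linear theorem.

\begin{thmA}
Let $r=2$ and $2\le s<\infty$, or let $2<r<\infty$ and $r'<s<\infty$. Then, uniformly over all families $\Omega$ of disjoint intervals of $\R$,
\[
\Big\|\Big(\sum_{\omega\in\Omega}|\one_\omega(D)f|^r\Big)^{1/r}\Big\|_{L^s}\le C\|f\|_{L^s}.
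\]
\end{thmA}

Theorem A is due to Rubio de Francia \cite{RdF}. Cowling and Tao \cite{CT} showed that the inequality fails for $r>2$ and $s=r'$. It has two multilinear counterparts, one with sharp and one with smooth cut-offs. Below, the members of a family $\Omega$ are products of bounded intervals of the form $[a,b)$.

\begin{defn}\label{defOps}
Let $0<r<\infty$.
\begin{enumerate}
\item For $n=1$ and a family $\Omega$ of disjoint rectangles in $\R^N$, we set
\[
S^r_\Omega(\vf)=\Big(\sum_{\omega\in\Omega}|T_{\one_\omega}(\vf)|^r\Big)^{1/r}.
\]
\item A \emph{bump} on a cube $\omega\subset(\R^n)^N$ of side length $\ell(\omega)$ is a $C^\infty$ function $\Phi_\omega$ which vanishes outside $\omega$ and satisfies $|\partial^\alpha\Phi_\omega|\le\ell(\omega)^{-|\alpha|}$ for $|\alpha|\le 9N^2n$. A \emph{bump system} is a family $\Phi=\{\Phi_\omega\}_{\omega\in\Omega}$ of bumps on disjoint cubes. For such a system, we set
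\[
G^r_\Phi(\vf)=\Big(\sum_{\omega\in\Omega}|T_{\Phi_\omega}(\vf)|^r\Big)^{1/r}.
\]
\end{enumerate}
\end{defn}

The best earlier results that we know of are the following.

\begin{thmB}
Let $N=2$, $n=1$, and $2<r<\infty$.
\begin{enumerate}
\item If $p_1,p_2>r'$ and $p<r$, then $\|G^r_\Phi\|$ is bounded uniformly in $\Phi$.
\item If $r'<p_1,p_2<r$, then $\|S^r_\Omega\|$ is bounded uniformly over families $\Omega$ of disjoint dyadic rectangles.
\end{enumerate}
\end{thmB}

Part (1) was proved by Benea and Bernicot \cite{BB}. Part (2) was proved by Bernicot and Vitturi, first for squares \cite{BV1} and then for rectangles \cite{BV2}. These papers leave open the case $r=2$, which is the true analogue of Rubio de Francia's square function. They also leave open whether the upper bounds $p<r$ and $p_1,p_2<r$ are needed. The range in (2) shrinks to a point as $r\to2$. For recent work on the related square function formed with strips, see Bernicot \cite{B}.

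Our purpose is to answer these questions for every $N$, and for smooth cut-offs in every dimension. The main theorem is as follows.

\begin{thm}\label{thmMain}
Let $0<r<\infty$, and consider the condition
\begin{equation}\label{cond}
r>2\quad\text{and}\quad p_j>r',\quad j=1,\dots,N .
\end{equation}
\begin{enumerate}
\item $\|G^r_\Phi\|$ is bounded uniformly over all bump systems if and only if \eqref{cond} holds.
\item Let $n=1$ and $p_1,\dots,p_N<\infty$. Then $\|S^r_\Omega\|$ is bounded uniformly over all families of disjoint rectangles if and only if \eqref{cond} holds.
\end{enumerate}
In both cases, \eqref{cond} is necessary even if only dyadic cubes are allowed.
\end{thm}

Thus, in contrast with Theorem A, there is no square function estimate for any choice of the exponents. In the bilinear case we can measure the failure exactly.

\begin{thm}\label{thmLog}
Let $N=2$, $p_1,p_2>2$, and $M\ge2$. The supremum of $\|G^2_\Phi\|$ over all bump systems with at most $M$ cubes is comparable to $(\log M)^{1/2}$.
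\end{thm}

We next consider the multipliers $\sigma=\sum_\omega a_\omega\Phi_\omega$ with $a\in\ell^q$. By H\"older's inequality, Theorem B (1) applies to them when $q<2$. More is known if the cubes are unit lattice cubes. For $p_1=\dots=p_N=2$, the range $q<2N/(N-1)$ was obtained by Grafakos, He, and Slav\'ikov\'a \cite{GHS} for $N=2$. For general $N$ it was obtained by Kato, Miyachi, and Tomita \cite{KMT1} and by Grafakos, He, Honz\'ik, and Park \cite{GHHP}. The closely related lattice bump multiplier problem of Buri\'ankov\'a, Grafakos, He, and Honz\'ik \cite{BGHH} asks for the growth of the norm of a sum of $M$ lattice bumps; they solved it for $N=2$ and $p>1$.

To state our result for cubes of arbitrary sizes, we put
\begin{equation}\label{beta}
\begin{gathered}
\rho_0=\max\{2,p\},\qquad \rho_j=\max\{2,p_j'\},\quad j=1,\dots,N,\\
\beta=\max\Big\{1-\frac1{\#\calK-1}\sum_{j\in\calK}\frac1{\rho_j}\ :\
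\calK\subset\{0,1,\dots,N\},\ \#\calK\ge2\Big\}.
\end{gathered}
\end{equation}
Note that $0<\beta<1$, and that $\beta=(N-1)/(2N)$ if all $\rho_j$ equal $2$.

\begin{thm}\label{thmMult}
Let $0<q\le\infty$. If $1/q>\beta$, then
\[
\|T_\sigma\|\le C\|a\|_{\ell^q(\Omega)},\qquad \sigma=\sum_{\omega\in\Omega}a_\omega\Phi_\omega ,
\]
uniformly over all bump systems. If $1/q<\beta$, this inequality fails, even for unit lattice cubes.
\end{thm}

\begin{cor}\label{corLattice}
Let $\Theta\not\equiv0$ be a $C^\infty$ function vanishing outside $[0,1)^{Nn}$. Let $C(M)$ be the supremum of $\|T_\sigma\|$ over all $\sigma=\sum_{\vnu\in\calE}\Theta(\cdot-\vnu)$ with $\calE\subset\Z^{Nn}$ and $\#\calE\le M$. Then, for every $\varepsilon>0$,
\[
cM^\beta\le C(M)\le C_\varepsilon M^{\beta+\varepsilon},\qquad M\ge1 .
\]
\end{cor}

For instance, if $N=2$ and $p_1,p_2\le2$, then $\beta=\max\{1/p-1,\,1/(2p)-1/4\}$. We do not decide the endpoint $1/q=\beta$ in Theorem \ref{thmMult}. For $N=p_1=p_2=2$, see the counterexample of Slav\'ikov\'a \cite{Sl}.

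Our method resembles, and in Lemmas \ref{lemDiscrete} (2) and \ref{lemPoint} draws on, Kato's work \cite{Kato} on symbols of type $S_{0,0}$; see also \cite{KMT2}. There the frequency space is cut into unit cubes, and each piece of the operator is majorized at a fixed point by a product of locally constant quantities. A discrete multilinear inequality is then applied at that point, and the resulting sequence norms are controlled by embeddings into Wiener amalgam spaces. This scheme uses a single scale. Ours is independent of the scale and uses a different sequence norm. Instead of counting the frequency cubes on which a function is large, we count the points needed to pierce them. The discrete inequality survives this change (Lemma \ref{lemDiscrete}), and so does the embedding, with an arbitrarily small loss in the exponent (Lemma \ref{lemEmb}). The examples show that some loss is unavoidable.

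In Section \ref{secPre}, we introduce the notation and the norms. Section \ref{secMain} contains sharper forms of the positive results and reduces those on cubes to a key proposition. The lemmas needed for it are given in Section \ref{secLem}, and the proofs are completed in Section \ref{secProof}. All the negative results are proved in Section \ref{secSharp}.

\section{Preliminaries}\label{secPre}

\subsection{Notations}
We write $A\lesssim B$ if $A\le CB$ with a constant $C$ that depends only on $n$, $N$, the exponents, and the auxiliary objects which have been fixed. We write $A\approx B$ if $A\lesssim B\lesssim A$. We use $\widehat f(\xi)=\calF f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $m(D)f=\calF^{-1}[m\widehat f\,]$. For $x\in\R^n$, $x^{(1)}$ is the first coordinate and $|x|_\infty$ is the maximum norm. We set $t_+=\max\{t,0\}$.

For a cube $Q$, $c(Q)$ is its center, and $\kappa Q$ is the closed cube with center $c(Q)$ and side length $\kappa\ell(Q)$. A cube or rectangle in $(\R^n)^N$ is written as $\omega=\omega_1\times\dots\times\omega_N$. A family of sets \emph{overlaps at most $B$ times} if no point lies in more than $B$ of its members. The set of dyadic cubes of $\R^n$ is denoted by $\calD$. Finally, $\calM$ is the Hardy--Littlewood maximal operator and $\calM_uf=(\calM|f|^u)^{1/u}$.

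\subsection{Function spaces}
For a finite family $\mathcal X$ of nonempty sets, let $\tau(\mathcal X)$ be the least cardinality of a set that meets every member of $\mathcal X$. In particular $\tau(\emptyset)=0$.

\begin{defn}
Let $\Omega$ be a finite set, and let $X=\{X_\omega\}_{\omega\in\Omega}$ be nonempty subsets of $\R^n$. For $0<\rho<\infty$ and $A:\Omega\to[0,\infty)$, we set
\[
\|A\|_{\rho,X}=\sup_{\lambda>0}\ \lambda\,\tau\big(\{X_\omega: A(\omega)>\lambda\}\big)^{1/\rho}.
\]
\end{defn}

Clearly $A(\omega)\le\|A\|_{\rho,X}$. If the $X_\omega$ are disjoint, this is the quasi-norm of $\ell^{\rho,\infty}$.

We fix the even integer $L=4Nn$. For a cube $I\subset\R^n$, a bounded function $f$, and $1\le u\le2$, we put
\[
\chi_I(x)=\Big(1+\frac{|x-c(I)|^2}{\ell(I)^2}\Big)^{-1/2},\qquad
\avg{f}_{u,I}=\Big(\frac1{|I|}\int_{\R^n}|f|^u\chi_I^L\,dx\Big)^{1/u}.
\]
If $I\subset J$, then $\chi_I\lesssim\chi_J$. Moreover,
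\begin{equation}\label{avgmax}
\avg{f}_{u,I}\lesssim\chi_I(y)^{-n}\calM_uf(y),\qquad y\in\R^n .
\end{equation}
For $y\in I$, this follows by summing over dyadic annuli. In general, take a concentric cube $I'\supset I$ containing $y$ with $\ell(I')\approx\ell(I)/\chi_I(y)$, and use $|I|\avg f_{u,I}^u\le|I'|\avg f_{u,I'}^u$.

\begin{defn}
A \emph{tile} is a pair $(I,Q)$ of a cube $I\in\calD$ and a closed cube $Q\subset\R^n$ with $1\le\ell(I)\ell(Q)<2$. A \emph{packet} for $(I,Q)$ is a continuous function $\phi$ such that $\operatorname{supp}\widehat\phi\subset Q$ and $|\phi|\le|I|^{-1}\chi_I^{2L}$. We set
\[
A_f(I,Q)=\sup\Big\{\Big|\int f\,\overline\phi\,dx\Big|:\phi\text{ is a packet for }(I,Q)\Big\}.
\]
Given $x$ and $Q$, there is exactly one tile $(I,Q)$ with $x\in I$, and we write $A_f(x,Q)=A_f(I,Q)$. For $J\in\calD$, we put $A^J_f(x,Q)=A_f(x,Q)$ if this $I$ is contained in $J$, and $A^J_f(x,Q)=0$ otherwise.
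\end{defn}

By H\"older's inequality, there is a constant $C_0\ge1$ such that
\begin{equation}\label{Atriv}
A_f(I,Q)\le C_0\avg f_{u,I},\qquad 1\le u\le2 .
\end{equation}
Since $L$ is even, $\chi_J^{-L}$ is a polynomial. Hence, if $\phi$ is a packet for $(I,Q)$ and $I\subset J$, then
\begin{equation}\label{weight}
\operatorname{supp}\calF[\chi_J^{-L}\phi]\subset Q,\qquad
|\chi_J^{-L}\phi|\lesssim|I|^{-1}\chi_I^{L}.
\end{equation}

For sharp cut-offs, we use the variation norm Carleson theorem. For $f\in\calS(\R)$, let
\[
V_\rho f(x)=\sup\Big(\sum_{k=1}^m|\one_{[t_{k-1},t_k)}(D)f(x)|^\rho\Big)^{1/\rho},
\]
where the supremum runs over all $m$ and all $t_0<\dots<t_m$.

\begin{thm}[Oberlin, Seeger, Tao, Thiele, and Wright \cite{OSTTW}]\label{thmOSTTW}
If $2<\rho<\infty$ and $\rho'<s<\infty$, then $\|V_\rho f\|_{L^s(\R)}\lesssim\|f\|_{L^s(\R)}$.
\end{thm}

\section{Main result}\label{secMain}

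\subsection{Refined versions of the main theorems}
The positive results of Section \ref{secIntro} follow from the next two theorems.

\begin{thm}\label{thmCube}
Let $0<s<\infty$. The following estimates hold uniformly over all bump systems $\Phi=\{\Phi_\omega\}_{\omega\in\Omega}$.
\begin{enumerate}
\item If $1<u\le2$ and $u'<r<\infty$, then
\[
\|G^r_\Phi(\vf)\|_{L^s}\lesssim\Big\|\prod_{j=1}^N\calM_uf_j\Big\|_{L^s}.
\]
\item If $N=2$, $M\ge2$, and $\#\Omega\le M$, then
\[
\|G^2_\Phi(\vf)\|_{L^s}\lesssim(\log M)^{1/2}\|\calM_2f_1\,\calM_2f_2\|_{L^s}.
\]
\item If $1<q<\infty$, $u_0,\dots,u_N\in(1,2]$, $s<u_0'$, and $\sum_{j=0}^N(1-q'/u_j')_+<1$, then, for $\sigma=\sum_\omega a_\omega\Phi_\omega$,
\[
\|T_\sigma(\vf)\|_{L^s}\lesssim\|a\|_{\ell^q}\Big\|\prod_{j=1}^N\calM_{u_j}f_j\Big\|_{L^s}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thmRect}
Let $n=1$ and $1\le\rho<r<\infty$. For every family $\Omega$ of disjoint rectangles in $\R^N$ and every $x\in\R$,
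\[
S^r_\Omega(\vf)(x)\lesssim\prod_{j=1}^NV_\rho f_j(x).
\]
\end{thm}

For $N=2$, the inequality behind Theorem \ref{thmRect} is the tensor product case of a comparison between two notions of two-parameter variation, due to Friz and Victoir \cite{FV}. We give a direct proof. Theorem \ref{thmOSTTW} was already used, in a different way, in \cite{BV1,BV2}.

Assume \eqref{cond}. We choose $u$ with $r'<u<\min\{2,p_1,\dots,p_N\}$. Theorem \ref{thmCube} (1) with $s=p$, H\"older's inequality, and the maximal theorem give the ``if'' part of Theorem \ref{thmMain} (1). Theorems \ref{thmRect} and \ref{thmOSTTW} with $\rho=u'$ give the ``if'' part of Theorem \ref{thmMain} (2). The upper bound in Theorem \ref{thmLog} follows in the same way from Theorem \ref{thmCube} (2).

For Theorem \ref{thmMult}, we may assume $q>1$, since $\beta<1$. The inequality $1/q>\beta$ says that $\sum_{j\in\calK}(1-q'/\rho_j)<1$ whenever $\#\calK\ge2$, and this is automatic for $\#\calK\le1$. Hence it is equivalent to $\sum_{j=0}^N(1-q'/\rho_j)_+<1$. We take each $u_j$ slightly smaller than $\rho_j'$. Then $u_j<p_j$ for $j\ge1$ and $p<u_0'$, and Theorem \ref{thmCube} (3) yields the positive part of Theorem \ref{thmMult}. This also gives the upper bound in Corollary \ref{corLattice}.

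\subsection{Key proposition}
The essential case of Theorem \ref{thmCube} is that of well separated cubes.

\begin{prop}\label{propKey}
Let $\Omega$ be a finite family of cubes in $(\R^n)^N$ such that the cubes $8N^2\omega$ overlap at most $B$ times. Let $\Psi_\omega$ be a bump on $\omega$, and let $0<s<\infty$. The following estimates hold with constants that may depend on $B$.
\begin{enumerate}
\item If $u$ and $r$ are as in Theorem \ref{thmCube} (1), then
\[
\Big\|\Big(\sum_\omega|T_{\Psi_\omega}(\vf)|^r\Big)^{1/r}\Big\|_{L^s}
\lesssim\Big\|\prod_{j=1}^N\calM_uf_j\Big\|_{L^s}.
\]
\item If $N=2$, $M\ge2$, $0\le b_\omega\le1$, and $\sum_\omega b_\omega\le M$, then
\[
\Big\|\Big(\sum_\omega b_\omega|T_{\Psi_\omega}(\vf)|^2\Big)^{1/2}\Big\|_{L^s}
\lesssim(\log M)^{1/2}\|\calM_2f_1\,\calM_2f_2\|_{L^s}.
\]
\item If $q$, $u_0,\dots,u_N$, and $s$ are as in Theorem \ref{thmCube} (3), then
\[
\Big\|\sum_\omega a_\omega T_{\Psi_\omega}(\vf)\Big\|_{L^s}
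\lesssim\|a\|_{\ell^q}\Big\|\prod_{j=1}^N\calM_{u_j}f_j\Big\|_{L^s}.
\]
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{thmCube}}
We take a Whitney decomposition of the interior of each $\omega\in\Omega$ (see \cite[Chapter VI]{St}). It gives a family $W(\omega)$ of cubes $\omega'$ and a smooth partition of unity $\{\theta_{\omega'}\}$ on the interior of $\omega$ with the following properties:
\begin{itemize}
\item $\theta_{\omega'}$ vanishes outside $\omega'$, and $|\partial^\alpha\theta_{\omega'}|\lesssim\ell(\omega')^{-|\alpha|}$;
\item $16N^2\omega'\subset\omega$, and $\operatorname{dist}(\omega',\partial\omega)\approx\ell(\omega')$;
\item the cubes $8N^2\omega'$ overlap at most $B=B(n,N)$ times.
\end{itemize}
All derivatives of $\Phi_\omega$ vanish on $\partial\omega$. Hence Taylor's formula gives
\[
|\partial^\alpha(\Phi_\omega\theta_{\omega'})|\lesssim
\big(\ell(\omega')/\ell(\omega)\big)^{9N^2n}\ell(\omega')^{-|\alpha|},\qquad|\alpha|\le9N^2n .
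\]
We can therefore write
\[
\Phi_\omega=C\sum_{\omega'\in W(\omega)}b_{\omega'}\Psi_{\omega'},\qquad
b_{\omega'}=\frac{|\omega'|}{|\omega|}\le1,\qquad\sum_{\omega'\in W(\omega)}b_{\omega'}\le B,
\]
where $\Psi_{\omega'}$ is a bump on $\omega'$. Since the cubes $\omega$ are disjoint, Proposition \ref{propKey} applies to every finite subfamily of $\bigcup_\omega W(\omega)$.

By H\"older's inequality, $|T_{\Phi_\omega}(\vf)|^r\lesssim\sum_{\omega'\in W(\omega)}b_{\omega'}|T_{\Psi_{\omega'}}(\vf)|^r$ for $r\ge1$. Assertions (1) and (2) now follow by monotone convergence.

For (3), the coefficients $a_\omega b_{\omega'}$ have $\ell^q$ norm $\lesssim\|a\|_{\ell^q}$. The finite partial sums of $\sigma=C\sum a_\omega b_{\omega'}\Psi_{\omega'}$ are uniformly bounded and converge pointwise to $\sigma$. So the corresponding operators converge pointwise on Schwartz functions, and Fatou's lemma completes the proof.

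\section{Lemmas for the proof of Proposition \ref{propKey}}\label{secLem}

We begin with the discrete inequality. It plays the role of \cite[Lemmas 4.2 and 4.3]{Kato}.

\begin{lem}\label{lemDiscrete}
Let $\Omega$ be a finite set and $0<r<\infty$. For each index $j$ below, let $0<\gamma_j<\infty$, let $X_j=\{X_{j,\omega}\}_{\omega\in\Omega}$ be nonempty subsets of $\R^n$, and let $A_j:\Omega\to[0,\infty)$.
\begin{enumerate}
\item Suppose that the sets $\prod_{j=1}^NX_{j,\omega}$ overlap at most $B$ times, and that $r>\gamma_j$ for $j=1,\dots,N$. Then
\[
\sum_{\omega}\prod_{j=1}^NA_j(\omega)^r\lesssim B\prod_{j=1}^N\|A_j\|_{\gamma_j,X_j}^r .
\]
\item Suppose that, for each $i\in\{0,\dots,N\}$, the sets $\prod_{0\le j\le N,\,j\ne i}X_{j,\omega}$ overlap at most $B$ times. Suppose also that $\sum_{j=0}^N(1-r/\gamma_j)_+<1$. Then
\[
\sum_{\omega}\prod_{j=0}^NA_j(\omega)^r\lesssim B\prod_{j=0}^N\|A_j\|_{\gamma_j,X_j}^r .
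\]
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\|A_j\|_{\gamma_j,X_j}=1$, so that $A_j\le1$. For a tuple $\vk=(k_j)$ of positive integers, let $\Omega_{\vk}$ be the set of those $\omega$ with $2^{-k_j}<A_j(\omega)\le2^{1-k_j}$ for all $j$. By the definition of the norm, there is a set $\Xi_j$ with $\#\Xi_j\le2^{k_j\gamma_j}$ that meets $X_{j,\omega}$ for every $\omega\in\Omega_{\vk}$.

In case (1), the set $\prod_jX_{j,\omega}$ contains a point of $\prod_j\Xi_j$ whenever $\omega\in\Omega_{\vk}$. Each point is used by at most $B$ elements $\omega$. Hence $\#\Omega_{\vk}\le B\prod_j2^{k_j\gamma_j}$, and the sum in question is $\lesssim B\sum_{\vk}\prod_j2^{k_j(\gamma_j-r)}\lesssim B$.

In case (2), the same argument gives $\#\Omega_{\vk}\le B\prod_{j\ne i}2^{k_j\gamma_j}$ for each $i$. Choose $\theta_j>(1-r/\gamma_j)_+$ with $\sum_j\theta_j=1$. Taking the geometric mean of these bounds with the weights $\theta_i$, we obtain
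\[
\#\Omega_{\vk}\le B\prod_{j=0}^N2^{k_j\gamma_j(1-\theta_j)} .
\]
Since $\gamma_j(1-\theta_j)<r$, we can sum over $\vk$ as before.
\end{proof}

In the next four lemmas, $f$ is a bounded function and $J\in\calD$.

\begin{lem}\label{lemExc}
Let $1<u\le2$, $\avg f_{u,J}\le1$, and $K\ge1$. The union of all dyadic cubes $I\subset J$ with $\avg f_{u,I}>K$ has measure $\lesssim K^{-u}|J|$.
\end{lem}

\begin{proof}
Let $x\in I\subset J$. Outside $3J$ we have $|I|^{-1}\chi_I^L\lesssim|J|^{-1}\chi_J^L$, since $L\ge n$. Together with \eqref{avgmax}, this gives $\avg f_{u,I}^u\lesssim\calM(|f|^u\one_{3J})(x)+1$. As $\int_{3J}|f|^u\lesssim|J|$, the weak type $(1,1)$ of $\calM$ proves the claim for large $K$. For bounded $K$ it is trivial.
\end{proof}

The selection argument below is standard in time-frequency analysis; see \cite{LT}, and compare the columns and rows of \cite{BB}.

\begin{lem}\label{lemTops}
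Let $1<u\le2$, $\avg f_{u,J}\le1$, $K\ge1$, and $\lambda>0$. Let $\calP$ be a finite set of tiles $(I,Q)$ satisfying
\[
I\subset J,\qquad\avg f_{u,I}\le K,\qquad A_f(I,Q)>\lambda .
\]
Then there is a subset $\calT\subset\calP$, whose members we write as $T=(I_T,Q_T)$, such that
\[
\sum_{T\in\calT}|I_T|\lesssim(K/\lambda)^{u'}|J|
\]
and such that every $(I,Q)\in\calP$ satisfies $I\subset I_T$ and $c(Q_T)\in4Q$ for some $T\in\calT$.
\end{lem}

\begin{proof}
We go through $\calP$ in order of nondecreasing $\ell(Q)$. We select $(I,Q)$ if $I\times2Q$ is disjoint from $I_T\times2Q_T$ for all $T$ selected earlier. If $(I,Q)$ is not selected, then $I\times2Q$ meets some $I_T\times2Q_T$ with $\ell(Q_T)\le\ell(Q)$, and hence with $\ell(I_T)\ge\ell(I)$. It follows that $I\subset I_T$ and $|c(Q_T)-c(Q)|_\infty\le2\ell(Q)$. This proves the covering property.

Put $\Sigma=\sum_T|I_T|$. Choose packets $\phi_T$ for $T\in\calT$ with $\int f\overline{\phi_T}>\lambda$, and set $\psi_T=|I_T|\chi_J^{-L}\phi_T$. We claim that
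\begin{equation}\label{weakBessel}
\Big\|\sum_{T\in\calT}\psi_T\Big\|_{L^2}^2\lesssim\Sigma .
\end{equation}
By \eqref{weight}, $\psi_T$ and $\psi_{T'}$ are orthogonal unless $Q_T$ meets $Q_{T'}$. Fix $T$, and consider those $T'$ for which $Q_{T'}$ meets $Q_T$ and $\ell(Q_{T'})\ge\ell(Q_T)$. All the cubes $2Q_{T'}$ contain $c(Q_T)$, so the cubes $I_{T'}$ are disjoint by the selection rule. Since $\ell(I_{T'})\le\ell(I_T)$ and $L>n$, we have
\[
\sum_{T'}\Big|\int\psi_T\overline{\psi_{T'}}\Big|
\lesssim\sum_{T'}\int\chi_{I_T}^L\chi_{I_{T'}}^L
\lesssim\sum_{T'}\int_{I_{T'}}\chi_{I_T}^L\lesssim|I_T| .
\]
Summing over $T$ gives \eqref{weakBessel}.

Now let $\mu=(2K^u/\lambda)^{1/(u-1)}$ and $g=f\one_{\{|f|\le\mu\}}$. Then
\[
\Big|\int(f-g)\overline{\phi_T}\Big|\le\mu^{1-u}\avg f_{u,I_T}^u\le\frac\lambda2,
\qquad\|g\chi_J^L\|_{L^2}^2\le\mu^{2-u}|J| .
\]
Therefore, by the Cauchy--Schwarz inequality and \eqref{weakBessel},
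\[
\frac\lambda2\,\Sigma\le\Big|\int g\chi_J^L\sum_T\overline{\psi_T}\Big|
\lesssim\big(\mu^{2-u}|J|\,\Sigma\big)^{1/2}.
\]
Thus $\Sigma\lesssim\lambda^{-2}\mu^{2-u}|J|\approx\lambda^{-u'}K^{u'(2-u)}|J|\le(K/\lambda)^{u'}|J|$.
\end{proof}

The next lemma is our substitute for the embeddings into Wiener amalgam spaces.

\begin{lem}\label{lemEmb}
Let $1<u\le2$ and $u'<\gamma<\infty$. Let $\{Q_\omega\}_{\omega\in\Omega}$ be any finite family of closed cubes in $\R^n$. Put $X=\{4Q_\omega\}_{\omega}$ and
\[
\mathcal V(x)=\big\|\{A^J_f(x,Q_\omega)\}_{\omega}\big\|_{\gamma,X}.
\]
Then, for $t\ge1$,
\[
\big|\{x\in J:\mathcal V(x)>t\avg f_{u,J}\}\big|\lesssim t^{-1/2}|J| .
\]
\end{lem}

\begin{proof}
We may assume $\avg f_{u,J}=1$. Let $K=t^{1/2}$, and let $E$ be the union in Lemma \ref{lemExc}. Then $|E|\lesssim t^{-1/2}|J|$. For $k\ge0$, put $\lambda_k=C_0K2^{-k}$. For $k\ge1$, we apply Lemma \ref{lemTops} to the set of all tiles $(I,Q_\omega)$ with $I\subset J$, $\avg f_{u,I}\le K$, and $A_f(I,Q_\omega)>\lambda_k$. This gives a set $\calT_k$ such that the function $n_k=\sum_{T\in\calT_k}\one_{I_T}$ satisfies $\int n_k\lesssim2^{ku'}|J|$.

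Let $x\in J\setminus E$. Then $\avg f_{u,I}\le K$ for all dyadic $I$ with $x\in I\subset J$. In particular, $A^J_f(x,Q_\omega)\le\lambda_0$ by \eqref{Atriv}. If $A^J_f(x,Q_\omega)>\lambda_k$, then $4Q_\omega$ contains $c(Q_T)$ for some $T\in\calT_k$ with $x\in I_T$. So these cubes $4Q_\omega$ are pierced by at most $n_k(x)$ points, and
\[
\mathcal V(x)^\gamma\le\sup_{k\ge1}\lambda_{k-1}^\gamma n_k(x)
\lesssim K^\gamma\sum_{k\ge1}2^{-k\gamma}n_k(x).
\]
Since $\gamma>u'$, we get $\int_{J\setminus E}\mathcal V^\gamma\lesssim K^\gamma|J|$. By Chebyshev's inequality, the set $\{x\in J\setminus E:\mathcal V(x)>t\}$ has measure $\lesssim t^{-\gamma/2}|J|\le t^{-1/2}|J|$.
\end{proof}

\begin{lem}\label{lemBessel}
If the closed cubes $Q_\omega$, $\omega\in\Omega$, overlap at most $B$ times, then
\[
\sum_{\omega}\sum_{I\subset J}|I|\,A_f(I,Q_\omega)^2\lesssim B|J|\avg f_{2,J}^2 ,
\]
where the inner sum is over those $I\subset J$ for which $(I,Q_\omega)$ is a tile.
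\end{lem}

\begin{proof}
Put $g=f\chi_J^L$ and $g_\omega=\one_{Q_\omega}(D)g$. By \eqref{weight}, every packet $\phi$ for $(I,Q_\omega)$ satisfies $\int f\overline\phi=\int g_\omega\chi_J^{-L}\overline\phi$. Hence $|I|A_f(I,Q_\omega)^2\lesssim\int|g_\omega|^2\chi_I^L$. For fixed $\omega$, the cubes $I$ have equal size, so $\sum_I\chi_I^L\lesssim1$. The claim follows from Plancherel's theorem, since $\|g\|_{L^2}^2\le|J|\avg f_{2,J}^2$.
\end{proof}

To pass from local to global estimates, we use the good-$\lambda$ method of Burkholder and Gundy \cite{BG}.

\begin{lem}\label{lemGood}
Let $c_I,h_I\ge0$ for $I\in\calD$, and let $\epsilon(t)\to0$ as $t\to\infty$. Suppose that
\begin{equation}\label{localhyp}
\Big|\Big\{x\in J:\sum_{I\subset J}c_I\one_I(x)>th_J\Big\}\Big|\le\epsilon(t)|J|,
\qquad J\in\calD,\quad t\ge1 .
\end{equation}
Then, for $0<s<\infty$,
\[
\Big\|\sum_Ic_I\one_I\Big\|_{L^s}\le C\Big\|\sup_Jh_J\one_J\Big\|_{L^s},
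\]
where $C$ depends only on $s$ and the function $\epsilon$.
\end{lem}

\begin{proof}
By monotone convergence, we may assume that only finitely many $c_I$ are nonzero. Put $F=\sum_Ic_I\one_I$ and $H=\sup_Jh_J\one_J$. For $\lambda>0$, the set $\{F>\lambda\}$ is the disjoint union of the maximal dyadic cubes $J$ with $\sum_{I\supset J}c_I>\lambda$. By maximality, $\sum_{I\supsetneq J}c_I\le\lambda$. So if $x\in J$, $F(x)>2\lambda$, and $H(x)\le\lambda/t$, then $\sum_{I\subset J}c_I\one_I(x)>\lambda\ge th_J$. Hence
\[
|\{F>2\lambda\}|\le\epsilon(t)|\{F>\lambda\}|+|\{H>\lambda/t\}| .
\]
Integrating against $s\lambda^{s-1}d\lambda$, we obtain $2^{-s}\|F\|_{L^s}^s\le\epsilon(t)\|F\|_{L^s}^s+t^s\|H\|_{L^s}^s$. It remains to fix $t$ with $\epsilon(t)\le2^{-s-1}$.
\end{proof}

\section{Proofs of Proposition \ref{propKey} and Theorem \ref{thmRect}}\label{secProof}

Let $\Omega$ and $\Psi_\omega$ be as in Proposition \ref{propKey}. We may assume that none of $f_1,\dots,f_N$ vanishes identically. For $\omega\in\Omega$, we put $\omega_0=-(\omega_1+\dots+\omega_N)$ and
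\[
Q_{0,\omega}=2\omega_0,\qquad Q_{j,\omega}=2N\omega_j\quad(1\le j\le N),\qquad
X_{j,\omega}=4Q_{j,\omega}\quad(0\le j\le N).
\]
The cubes $Q_{0,\omega},\dots,Q_{N,\omega}$ have the same side length $2N\ell(\omega)$, and their centers add up to zero. We write $\omega\sim I$ if $(I,Q_{j,\omega})$ is a tile. This does not depend on $j$.

We first observe that, for each $i\in\{0,\dots,N\}$,
\begin{equation}\label{overlap}
\text{the sets }\prod_{0\le j\le N,\ j\ne i}X_{j,\omega},\ \omega\in\Omega,\text{ overlap at most $B$ times.}
\end{equation}
Indeed, given points $\xi_j$, $j\ne i$, define $\xi_i=-\sum_{j\ne i}\xi_j$. If $\xi_j\in X_{j,\omega}$ for all $j\ne i$, then $|\xi_j-c(\omega_j)|_\infty\le4N^2\ell(\omega)$ for all $j$. Hence $(\xi_1,\dots,\xi_N)\in8N^2\omega$, and this holds for at most $B$ cubes $\omega$.

The following pointwise bound corresponds to \cite[Lemma 5.1]{Kato}.

\begin{lem}\label{lemPoint}
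For $\omega\in\Omega$, $x\in\R^n$, and a bounded function $f_0$ with compact support,
\begin{gather}
|T_{\Psi_\omega}(\vf)(x)|\lesssim\prod_{j=1}^NA_{f_j}(x,Q_{j,\omega}),\label{point1}\\
\Big|\int T_{\Psi_\omega}(\vf)f_0\,dx\Big|\lesssim\int\prod_{j=0}^NA_{f_j}(x,Q_{j,\omega})\,dx .\label{point2}
\end{gather}
\end{lem}

\begin{proof}
Write $\ell=\ell(\omega)$. Take a real function $\psi\in C^\infty$ which is supported in $[-1,1]^n$ and equals $1$ on $[-1/2,1/2]^n$. For $0\le j\le N$, put $\psi_j(\xi)=\psi((\xi-c(\omega_j))/\ell(\omega_j))$ and $g_j=\psi_j(D)f_j$. Then $g_j(z)=\int f_j\overline{\phi_z}$, where $\widehat{\phi_z}(\xi)=\psi_j(\xi)e^{-iz\cdot\xi}$ is supported in $Q_{j,\omega}$. If $\omega\sim I$ and $x\in I$, then
\[
|\phi_z(y)|\lesssim\ell^n(1+\ell|y-z|)^{-2L}\lesssim(1+\ell|x-z|)^{2L}|I|^{-1}\chi_I(y)^{2L}.
\]
Consequently,
\begin{equation}\label{locconst}
|g_j(z)|\lesssim(1+\ell|x-z|)^{2L}A_{f_j}(x,Q_{j,\omega}),\qquad x,z\in\R^n .
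\end{equation}
On the other hand,
\[
T_{\Psi_\omega}(\vf)(x)=\int\calF^{-1}\Psi_\omega(\vy)\prod_{j=1}^Ng_j(x-y_j)\,d\vy,
\qquad|\calF^{-1}\Psi_\omega(\vy)|\lesssim\ell^{Nn}(1+\ell|\vy|)^{-9N^2n}.
\]
Since $9N^2n>2NL+Nn$, we obtain \eqref{point1} from \eqref{locconst}.

The Fourier transform of $T_{\Psi_\omega}(\vf)$ is supported in the closure of $-\omega_0$. Hence we may replace $f_0$ by $g_0$ on the left of \eqref{point2}. Then \eqref{point1} and \eqref{locconst} with $z=x$ give \eqref{point2}.
\end{proof}

\subsection{Proof of Proposition \ref{propKey} (1)}
Fix $\gamma$ with $u'<\gamma<r$, and put
\[
c_I=\sum_{\omega\sim I}\prod_{j=1}^NA_{f_j}(I,Q_{j,\omega})^r,\qquad
h_J=\prod_{j=1}^N\avg{f_j}_{u,J}^r .
\]
By \eqref{point1}, $\sum_\omega|T_{\Psi_\omega}(\vf)|^r\lesssim\sum_Ic_I\one_I$. For $x\in J$, we apply Lemma \ref{lemDiscrete} (1), using \eqref{overlap} with $i=0$. This gives
\[
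\sum_{I\subset J}c_I\one_I(x)=\sum_\omega\prod_{j=1}^NA^J_{f_j}(x,Q_{j,\omega})^r
\lesssim\prod_{j=1}^N\big\|\{A^J_{f_j}(x,Q_{j,\omega})\}_\omega\big\|_{\gamma,X_j}^r .
\]
By Lemma \ref{lemEmb}, the right hand side is at most $t^{Nr}h_J$ outside a subset of $J$ of measure $\lesssim t^{-1/2}|J|$. Thus \eqref{localhyp} holds with $\epsilon(t)=Ct^{-1/(2Nr)}$. By \eqref{avgmax}, we have $\sup_Jh_J\one_J\lesssim\prod_j(\calM_uf_j)^r$. Lemma \ref{lemGood} with the exponent $s/r$ now gives the assertion.

\subsection{Proof of Proposition \ref{propKey} (2)}
This time we put
\[
c_I=\sum_{\omega\sim I}b_\omega A_{f_1}(I,Q_{1,\omega})^2A_{f_2}(I,Q_{2,\omega})^2,\qquad
h_J=(\log M)\avg{f_1}_{2,J}^2\avg{f_2}_{2,J}^2 .
\]
As above, it suffices to verify \eqref{localhyp}.

Fix $J$ and $K\ge1$, and normalize $\avg{f_1}_{2,J}=\avg{f_2}_{2,J}=1$. We call a dyadic cube $I\subset J$ \emph{good} if $\avg{f_j}_{2,I}\le K$ for $j=1,2$. By Lemma \ref{lemExc}, the union $E$ of the other dyadic subcubes of $J$ has measure $\lesssim K^{-2}|J|$. We have
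\begin{equation}\label{goodsum}
\int_{J\setminus E}\sum_{I\subset J}c_I\one_I\,dx
\le\sum_{I\ \mathrm{good}}\ \sum_{\omega\sim I}b_\omega|I|\,A_{f_1}(I,Q_{1,\omega})^2A_{f_2}(I,Q_{2,\omega})^2 .
\end{equation}
Let $\lambda_k=C_0K2^{-k}$, and let $k_0$ be the least integer with $2^{k_0}\ge M$. By \eqref{Atriv}, both coefficients in each term of \eqref{goodsum} are at most $\lambda_0$. The terms with $A_{f_1}(I,Q_{1,\omega})\le\lambda_{k_0}$ therefore contribute at most
\[
\lambda_{k_0}^2\lambda_0^2|J|\sum_\omega b_\omega\lesssim K^4|J| .
\]

Next let $1\le k\le k_0$, and consider the terms with $\lambda_k<A_{f_1}(I,Q_{1,\omega})\le\lambda_{k-1}$. We apply Lemma \ref{lemTops} with $f=f_1$ and $u=2$ to the tiles $(I,Q_{1,\omega})$ occurring in these terms. We obtain a set $\calT$ such that all $I_T$ are good and $\sum_T|I_T|\lesssim4^k|J|$. These terms contribute at most
\[
\lambda_{k-1}^2\sum_{T\in\calT}\ \sum_{\omega:\,c(Q_T)\in X_{1,\omega}}\
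\sum_{I\subset I_T,\ \omega\sim I}|I|\,A_{f_2}(I,Q_{2,\omega})^2 .
\]
For fixed $T$, the cubes $Q_{2,\omega}$ appearing here overlap at most $B$ times, by \eqref{overlap}. By Lemma \ref{lemBessel}, the last display is
\[
\lesssim\lambda_{k-1}^2\sum_T|I_T|\avg{f_2}_{2,I_T}^2\lesssim K^4|J| .
\]

Summing over $k$, we see that \eqref{goodsum} is $\lesssim K^4|J|\log M$. By Chebyshev's inequality, the left hand side of \eqref{localhyp} is $\lesssim(K^{-2}+K^4/t)|J|$. The choice $K=t^{1/6}$ completes the proof.

\subsection{Proof of Proposition \ref{propKey} (3)}
Write $U=\sum_\omega a_\omega T_{\Psi_\omega}(\vf)$ and $W=\prod_{j=1}^N\calM_{u_j}f_j$. We may assume $\|a\|_{\ell^q}=1$ and $\|W\|_{L^s}<\infty$. Choose $\gamma_j>u_j'$ with $\sum_{j=0}^N(1-q'/\gamma_j)_+<1$. For a bounded function $f_0$ with compact support, put
\[
c_I=\sum_{\omega\sim I}|a_\omega|\prod_{j=0}^NA_{f_j}(I,Q_{j,\omega}),\qquad
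h_J=\prod_{j=0}^N\avg{f_j}_{u_j,J}.
\]
We use H\"older's inequality in $\omega$, and then Lemma \ref{lemDiscrete} (2) with $r=q'$, whose hypothesis is \eqref{overlap}. For $x\in J$, this gives
\[
\sum_{I\subset J}c_I\one_I(x)\lesssim
\prod_{j=0}^N\big\|\{A^J_{f_j}(x,Q_{j,\omega})\}_\omega\big\|_{\gamma_j,X_j}.
\]
By Lemma \ref{lemEmb}, \eqref{localhyp} holds with $\epsilon(t)=Ct^{-1/(2N+2)}$. From \eqref{point2} and Lemma \ref{lemGood} with the exponent $1$, we obtain
\begin{equation}\label{form}
\Big|\int Uf_0\,dx\Big|\lesssim\int\sup_{J\ni x}\prod_{j=0}^N\avg{f_j}_{u_j,J}\,dx .
\end{equation}

Suppose first that $1<s<u_0'$. Then $s'>u_0$, and by \eqref{avgmax} the right hand side of \eqref{form} is
\[
\lesssim\int W\,\calM_{u_0}f_0\,dx\lesssim\|W\|_{L^s}\|f_0\|_{L^{s'}} .
\]
The assertion follows by duality.

Suppose next that $s\le1$. We test against a negative power of $W$, as in the extrapolation argument of \cite{CMP}. Put $m_J=\prod_{j=1}^N\avg{f_j}_{u_j,J}>0$. By \eqref{avgmax},
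\[
W(y)^{s-1}\lesssim m_J^{s-1}\chi_J(y)^{-Nn},\qquad y\in\R^n,\quad J\in\calD .
\]
In particular, $W^{s-1}$ is locally bounded. Take $f_0=\overline{\operatorname{sgn}U}\,W^{s-1}\one_{\{|y|\le R\}}$. Since $L-2Nn>n$, we have $\avg{f_0}_{u_0,J}\lesssim m_J^{s-1}$. Hence the integrand on the right of \eqref{form} is $\lesssim\sup_{J\ni x}m_J^s\lesssim W(x)^s$. Letting $R\to\infty$, we get $\int|U|W^{s-1}\lesssim\int W^s$. Finally, H\"older's inequality gives
\[
\int|U|^s\le\Big(\int|U|W^{s-1}\Big)^s\Big(\int W^s\Big)^{1-s}\lesssim\int W^s .
\]

\subsection{Proof of Theorem \ref{thmRect}}
We may assume that the family $\Omega$ of rectangles is finite. Fix $x$, and put $X_j=\{\omega_j\}_{\omega\in\Omega}$ and $A_j(\omega)=|\one_{\omega_j}(D)f_j(x)|$. Then $|T_{\one_\omega}(\vf)(x)|=\prod_jA_j(\omega)$. By Lemma \ref{lemDiscrete} (1) with $B=1$, it suffices to show that
\begin{equation}\label{piercevar}
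\|A_j\|_{\rho,X_j}\le V_\rho f_j(x).
\end{equation}

Let $\lambda>0$, and consider the intervals $\omega_j$ with $A_j(\omega)>\lambda$. Select one, say $[a,b)$, whose right endpoint is smallest. Every interval of the family that meets $[a,b)$ contains all points $t<b$ sufficiently close to $b$. We keep one such point, discard these intervals, and repeat with the remaining ones.

When the process stops, we have $m$ points which pierce all the intervals. We also have $m$ disjoint intervals $I$ with $|\one_I(D)f_j(x)|>\lambda$. Hence $\lambda^\rho m\le V_\rho f_j(x)^\rho$, which proves \eqref{piercevar}.

\section{Sharpness}\label{secSharp}

In the first two subsections, $\varphi$ is a fixed bounded function which vanishes outside $[0,1)^n$ and has $\int\varphi\ne0$. For $Q=a+[0,\ell)^n$, we put $\varphi_Q(\xi)=\varphi((\xi-a)/\ell)$. For a family $\Omega$ of disjoint dyadic cubes in $(\R^n)^N$, we consider
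\[
H^r_\Omega(\vf)=\Big(\sum_{\omega\in\Omega}\prod_{j=1}^N|\varphi_{\omega_j}(D)f_j|^r\Big)^{1/r}.
\]
If $n=1$ and $\varphi=\one_{[0,1)}$, this is $S^r_\Omega$. If $\varphi$ is smooth, it is a fixed multiple of $G^r_\Phi$ for a bump system $\Phi$. So the examples below apply to both operators.

\subsection{Sharpness of the condition $r>2$}
We test on a chirp, as in several counterexamples of time-frequency analysis; see, for instance, \cite{MTT}. The cubes are chosen to become \emph{smaller} as they move away from the diagonal.

\begin{prop}\label{propChirp}
For every sufficiently large $\Lambda$, there are a family $\Omega$ of at most $(3\Lambda)^{Nn}$ disjoint dyadic cubes and a function $f\in\calS(\R^n)$ such that $|f(x)|=e^{-|x|^2/2}$ and
\[
H^2_\Omega(f,\dots,f)(x)\gtrsim(\log\Lambda)^{1/2},\qquad x\in[1,2]^n .
\]
\end{prop}

Since $H^r_\Omega\ge H^2_\Omega$ for $r\le2$, this shows that $r>2$ is necessary in Theorem \ref{thmMain}. It also gives the lower bound in Theorem \ref{thmLog} for large $M$. For bounded $M$, a single cube suffices.

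\begin{proof}
Let $f(x)=\exp(-(1-i\Lambda)|x|^2/2)$ and $z=(1-i\Lambda)^{-1}$. Then
\[
\widehat f(\xi)=(2\pi z)^{n/2}e^{-z|\xi|^2/2},\qquad|z|\le\Lambda^{-1},\qquad|z-i/\Lambda|\le\Lambda^{-2}.
\]
In particular, $|\widehat f(a)|\approx\Lambda^{-n/2}$ for $a\in[0,3\Lambda]^n$. For $Q=a+[0,\ell)^n$, we have
\[
|\varphi_Q(D)f(x)|=(2\pi)^{-n}\ell^n|\widehat f(a)|\,
\Big|\int\varphi(t)\exp\big(\ell t\cdot(ix-za)-z\ell^2|t|^2/2\big)\,dt\Big| .
\]
Let $0<\delta<1$, and suppose that
\begin{equation}\label{chirpcond}
a\in[0,3\Lambda]^n,\qquad\ell\le\delta\Lambda^{1/2},\qquad|a-\Lambda x|_\infty\le\delta\Lambda/\ell .
\end{equation}
Then the argument of the exponential is $O(\delta)$ for $t\in[0,1]^n$. Since $\int\varphi\ne0$, we can fix $\delta$, depending only on $\varphi$ and $n$, so that \eqref{chirpcond} implies
\begin{equation}\label{chirplow}
|\varphi_Q(D)f(x)|\gtrsim\ell^n\Lambda^{-n/2}.
\end{equation}

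Consider the integers $k\ge0$ with $2^k\le\delta\Lambda^{1/2}/32$. Their number is $\approx\log\Lambda$. Put $d_k=\delta\Lambda2^{-k}$, and note that $d_k\ge2^{k+10}$. Let $\Omega_k$ consist of the dyadic cubes of side length $2^k$ contained in
\[
Z_k=\big\{\vxi\in[0,3\Lambda]^{Nn}:d_k/2<\xi_1^{(1)}-\xi_2^{(1)}\le d_k\big\}.
\]
The sets $Z_k$ are disjoint. Hence $\Omega=\bigcup_k\Omega_k$ consists of disjoint cubes, and $\#\Omega\le(3\Lambda)^{Nn}$.

Fix $x\in[1,2]^n$, and let $e_1=(1,0,\dots,0)\in\R^n$. The cube in $(\R^n)^N$ with center
\[
\big(\Lambda x+\tfrac34d_ke_1,\ \Lambda x,\ \dots,\ \Lambda x\big)
\]
and side length $d_k/8$ is contained in $Z_k$. It contains $\gtrsim(d_k2^{-k})^{Nn}\approx(\Lambda4^{-k})^{Nn}$ cubes $\omega\in\Omega_k$. For these $\omega$, every factor $\omega_j$ satisfies \eqref{chirpcond}. By \eqref{chirplow},
\[
\sum_{\omega\in\Omega_k}\prod_{j=1}^N|\varphi_{\omega_j}(D)f(x)|^2
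\gtrsim(\Lambda4^{-k})^{Nn}\,(4^k/\Lambda)^{Nn}=1 .
\]
Summing over $k$ completes the proof.
\end{proof}

\subsection{Sharpness of the conditions $p_j>r'$}
The necessity of $p_j\ge r'$ already follows from unit cubes. To exclude equality, we use many scales, in the spirit of \cite{CT}. The following proposition completes the proof of Theorem \ref{thmMain}.

\begin{prop}
Let $2<r<\infty$. If $\|H^r_\Omega\|$ is bounded uniformly over all families of disjoint dyadic cubes, then $p_j>r'$ for $j=1,\dots,N$.
\end{prop}

\begin{proof}
By symmetry, it is enough to consider $j=1$. Let $R_k=[2^k,2^{k+1})^n$, and let $m$ be a large integer. Let $\Omega$ consist of the cubes $Q\times R_k\times\dots\times R_k$, where $0\le k<m$ and $Q\subset[0,2^m)^n$ is a dyadic cube of side length $2^k$. These cubes are dyadic and disjoint.

Take $\theta\in C_c^\infty(\R^n)$ equal to $1$ on $[0,1]^n$. Take also $\eta\in\calS(\R^n)$ such that $\widehat\eta$ is supported in the interior of $R_0$, $\eta(0)=0$, and $g=\varphi_{R_0}(D)\eta\not\equiv0$. We define
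\[
\widehat{f_1}(\xi)=\theta(2^{-m}\xi),\qquad
f_j(x)=\sum_{k=0}^{m-1}2^{kn/p_j}\eta(2^kx),\quad j=2,\dots,N .
\]
Then $\|f_1\|_{L^{p_1}}\approx2^{mn/p_1'}$. Since $\eta(0)=0$, we have $\sum_k|\eta(2^kx)|\lesssim1$. H\"older's inequality thus gives $|f_j(x)|\lesssim(\sum_{k=0}^{m-1}2^{kn}|\eta(2^kx)|)^{1/p_j}$. Hence $\|f_j\|_{L^{p_j}}\lesssim m^{1/p_j}$ for $j\ge2$, including the case $p_j=\infty$.

For $Q$ and $k$ as above and $j\ge2$,
\[
|\varphi_Q(D)f_1(x)|=2^{kn}|\calF^{-1}\varphi(2^kx)|,\qquad
\varphi_{R_k}(D)f_j(x)=2^{kn/p_j}g(2^kx).
\]
The functions $\calF^{-1}\varphi$ and $g$ are real analytic and not identically zero. So there is a ball $Y$ on which their absolute values are bounded below and whose dilates $2^{-k}Y$ are disjoint. For each $k$ there are $2^{(m-k)n}$ cubes $Q$. Therefore
\[
H^r_\Omega(\vf)\gtrsim2^{(m-k)n/r}\,2^{kn}\,2^{kn(1/p-1/p_1)}\quad\text{on }2^{-k}Y .
\]
The assumed estimate now implies
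\[
2^{mn/r}\Big(\sum_{k=0}^{m-1}2^{knp(1/r'-1/p_1)}\Big)^{1/p}\lesssim2^{mn/p_1'}m^{1/p-1/p_1}.
\]
If $p_1<r'$, then $1/r>1/p_1'$, and the term $k=0$ gives a contradiction as $m\to\infty$. If $p_1=r'$, the inequality reads $m^{1/p}\lesssim m^{1/p-1/p_1}$, which is false as well.
\end{proof}

\subsection{Sharpness of $\beta$}
We prove the lower bound in Corollary \ref{corLattice}. The negative part of Theorem \ref{thmMult} follows from it, because the coefficient sequence of a sum of at most $M$ bumps has $\ell^q$ norm at most $M^{1/q}$.

\begin{prop}
In the setting of Corollary \ref{corLattice}, $C(M)\gtrsim M^\beta$.
\end{prop}

\begin{proof}
Let $\calK$ attain the maximum in \eqref{beta}, and put $\kappa=\#\calK$. Fix $i_0\in\calK\setminus\{0\}$. Let $m$ be the largest integer with $m^{\kappa-1}\le M$. For $0\le j\le N$, we define
\[
S_j=\begin{cases}\{-Nm,\dots,-1\},&j=i_0,\\ \{1,\dots,m\},&j\in\calK\setminus\{i_0\},\\ \{0\},&j\notin\calK .\end{cases}
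\]
Let $\calE$ be the set of all $\vnu\in S_1\times\dots\times S_N$ for which $\nu_0=-(\nu_1+\dots+\nu_N)$ belongs to $S_0$. We regard $\calE$ as a subset of $\Z^{Nn}$ by identifying an integer $\nu$ with $\nu e_1\in\Z^n$. The entries $\nu_j\in S_j$ with $0\le j\le N$, $j\ne i_0$, can be chosen freely, and they determine $\nu_{i_0}\in S_{i_0}$. Hence $\#\calE=m^{\kappa-1}$, and each value $\nu_0\in S_0$ occurs exactly $\#\calE/\#S_0$ times.

Put $P_j(t)=\sum_{\nu\in S_j}\epsilon_{j,\nu}e^{i\nu t}$, where the signs $\epsilon_{j,\nu}=\pm1$ are chosen as follows. If $\rho_j>2$, all of them equal $1$. If $\rho_j=2$, they are the Rudin--Shapiro signs, for which $\|P_j\|_{L^\infty}\lesssim(\#S_j)^{1/2}$; see \cite{Ru}.

Since $\Theta\not\equiv0$, there are $\eta_1,\dots,\eta_N$ with $\widehat{\eta_j}\in C_c^\infty((0,1)^n)$ such that $g=T_\Theta(\eta_1,\dots,\eta_N)$ satisfies $g(0)\ne0$. We set
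\[
f_j(x)=\eta_j(x)P_j(x^{(1)}),\qquad
\sigma=\sum_{\vnu\in\calE}\Big(\prod_{j=0}^N\epsilon_{j,\nu_j}\Big)\Theta(\cdot-\vnu).
\]
The Rudin--Shapiro bound and the $L^{p_j}$ bound for the Dirichlet kernel give $\|f_j\|_{L^{p_j}}\lesssim(\#S_j)^{1/\rho_j}$. By the support conditions,
\[
T_\sigma(\vf)(x)=\frac{\#\calE}{\#S_0}\,g(x)P_0(-x^{(1)}).
\]

We claim that $\|g(x)P_0(-x^{(1)})\|_{L^p}\gtrsim(\#S_0)^{1-1/\rho_0}$. If $p>2$, then $|P_0(t)|\gtrsim\#S_0$ for $|t|\le1/\#S_0$, and the claim follows from $g(0)\ne0$. If $p\le2$, then the $L^2$ and $L^\infty$ norms of $P_0$ on $[0,2\pi]$ are comparable. Hence $|P_0|\gtrsim(\#S_0)^{1/2}$ on a subset of $[0,2\pi]$ of measure $\gtrsim1$. The function $g$ is real analytic, so it is nonzero almost everywhere, and the claim follows again.

Altogether,
\[
\|T_\sigma\|\gtrsim\#\calE\prod_{j=0}^N(\#S_j)^{-1/\rho_j}
\approx m^{\kappa-1-\sum_{j\in\calK}1/\rho_j}=m^{(\kappa-1)\beta}\approx M^\beta .
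\]
Separating the coefficients $+1$ and $-1$, we write $\sigma$ as the difference of two multipliers of the form considered in Corollary \ref{corLattice}. Hence $\|T_\sigma\|\lesssim C(M)$, and the proof is complete.
\end{proof}

\end{document}
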